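\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\nabla^{v}}
\newcommand{\hd}{\nabla^{h}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp Carleman estimates for the geodesic vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain and Salo proved that in sectional curvature $\le-\kappa$ the geodesic vector field obeys a Carleman estimate with weight $\ell^\tau$ in the vertical frequency $\ell$. We obtain this estimate with the optimal constant $(2\tau-1)\kappa$, and then drop the curvature assumption. Up to a compact error, the best constant is given by a variational problem along Jacobi fields. The estimate starting at frequency one holds exactly on simple and Anosov manifolds. It has a large parameter exactly when the curvature is nonpositive and no geodesic segment carries a parallel normal Jacobi field. Uniformity in the starting frequency can fail if the curvature vanishes at a single point.
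\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Motivation.}
Uniqueness questions for geodesic X-ray transforms on a manifold $(M,g)$ lead to transport equations for the geodesic vector field $X$ on the unit sphere bundle $SM$. These questions have been treated by
\begin{itemize}
\item the Pestov identity \cite{PSU,GPSU}, which also gives sharp stability in nonpositive curvature \cite{PS2};
\item convex foliations in dimension $\ge3$ \cite{PSUZ} and loop groups on surfaces \cite{PS3};
\item a local argument in the recent preprint \cite{TT}, giving tensor tomography on all simple manifolds.
\end{itemize}
Paternain and Salo \cite{PS} derived from the Pestov identity a Carleman estimate with logarithmic weights in the frequency. It absorbs large, even nonlinear, perturbations of $X$. Their estimate needs negative curvature and has an unspecified constant. In nonpositive curvature they use linear weights, which do not apply to all smooth functions, and the case of general simple/Anosov manifolds is left open \cite[Remark 7.5]{PS}. We know of no later improvement of these estimates. Here we find the optimal constant and determine the manifolds on which the logarithmic estimate holds.

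\medskip
\noindent{\bf Main estimates.}
Let $(M,g)$ be compact and connected, of dimension $d\ge2$. Expand $u\in C^\infty(SM)$ in vertical spherical harmonics as $u=\sum u_\ell$, and write
\[
u_{\ge m}=\sum_{\ell\ge m}u_\ell,\qquad \norm{u}_\tau^2=\sum_{\ell\ge1}\ell^{2\tau}\norm{u_\ell}^2,
\]
where $\norm{\,\cdot\,}$ is the $L^2(SM)$ norm. For $m\ge1$ and $\tau>0$, let $\mu_m(\tau)$ be the largest $\mu$ such that
\[
\mu\norm{u_{\ge m}}_\tau^2\le\norm{(Xu)_{>m}}_\tau^2
\]
for all smooth $u$. Here and below, $u$ is required to vanish on $\partial(SM)$ if there is a boundary. By \cite[Theorems 1.1 and 6.1]{PS}, curvature $\le-\kappa$ implies $\mu_m(\tau)\ge c_d(2\tau-1)\kappa$ for some $c_d>0$. The sharp form is as follows.

\begin{Theorem}\label{t:sharp}
Suppose the sectional curvature is $\le-\kappa<0$. Then for all $\tau>1/2$ and $m\ge1$,
\begin{equation}\label{e:sharp}
\sum_{\ell=m}^\infty\ell^{2\tau}\norm{u_\ell}^2\le\frac1{(2\tau-1)\kappa}\sum_{\ell=m+1}^\infty\ell^{2\tau}\norm{(Xu)_\ell}^2 .
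\end{equation}
For each $m$, the constant and the range are optimal in the following sense.
\begin{enumerate}
\item[(a)] On every closed manifold of constant curvature $-\kappa$ one has $\mu_m(\tau)=(2\tau-1)\kappa$ for all $\tau\ge1$.
\item[(b)] For every $\tau>0$, the infimum of $\mu_m(\tau)$ over compact surfaces with boundary and curvature $\le-\kappa$ is $\max(2\tau-1,0)\kappa$.
\end{enumerate}
\end{Theorem}

In the remaining results $M$ is either closed, or nontrapping with strictly convex boundary. In the second case it is \emph{simple} if it has no conjugate points. Let $K_{\max}$ be the maximum of the sectional curvature. Let $L\in[0,\infty]$ be the supremum of the lengths of geodesic segments carrying a nonzero parallel normal Jacobi field, with $L=0$ if there are none.

\begin{Theorem}\label{t:class}
The best constants have the following properties.
\begin{enumerate}
\item[(a)] For each $\tau>1/2$, one has $\mu_1(\tau)>0$ if and only if $(M,g)$ is simple or Anosov.
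\item[(b)] If $K_{\max}>0$, there are $C,c>0$ with $\mu_m(\tau)\le Ce^{-c\tau}$ for all $m,\tau\ge1$.
\item[(c)] If $K_{\max}\le0$, then
\[
\lim_{\tau\to\infty}\mu_m(\tau)=\frac{\pi^2}{L^2}\qquad\text{uniformly for }1\le m\le\tau.
\]
If in addition $(M,g)$ is simple/Anosov, there is $c>0$ with $\mu_m(\tau)\ge c\tau/(\tau+m)$ for all $m,\tau\ge1$.
\item[(d)] If $K_{\max}\le0$, then $\mu_m(\tau)/(2\tau)\to|K_{\max}|$ as $\tau\to\infty$, uniformly in $m$.
\end{enumerate}
\end{Theorem}

Thus the validity of \eqref{e:sharp} for all large $\tau$ is equivalent to $K_{\max}\le-\kappa$. A large parameter, meaning $\mu_m(\tau)\to\infty$, is available if and only if $K_{\max}\le0$ and $L=0$. Part (c) also gives logarithmic weights under the hypotheses of \cite[Theorem 1.2]{PS}.

Behind Theorem \ref{t:class} is a formula that needs no assumption on curvature or conjugate points. Define
\begin{equation}\label{e:Theta}
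\Theta(\tau)=\inf\frac{\int_I|J|^{2\tau}\dot a^2\,dt}{\int_I|J|^{2\tau}a^2\,dt},
\end{equation}
where the infimum is over unit speed geodesics $\gamma:I\to M^{\rm int}$ on open intervals, normal Jacobi fields $J\not\equiv0$ along $\gamma$, and real $a\in C_c^\infty(I)\setminus\{0\}$.

\begin{Theorem}\label{t:jacobi}
Let $\tau>1/2$ and $m\ge1$. The estimate
\begin{equation}\label{e:ess}
\mu\norm{u_{\ge m}}_\tau^2\le\norm{(Xu)_{>m}}_\tau^2+C\norm{u_{\ge m}}^2
\end{equation}
holds with some $C$ if $\mu<\Theta(\tau)$, and with no $C$ if $\mu>\Theta(\tau)$.
\end{Theorem}

One might hope that the restriction on $m$ in Theorem \ref{t:class}(c) can be dropped, as in \eqref{e:sharp}. This is false.

\begin{Theorem}\label{t:counter}
There is a smooth simple surface, with negative curvature except at one point, such that $\inf_m\mu_m(\tau)=0$ for every $\tau>0$.
\end{Theorem}

We do not decide whether $\mu_m(\tau)>0$ for $m\ge2$ on general Anosov manifolds; this contains the tensor tomography problem. Nor do we study lower bounds for a fixed metric when $\tau\le1/2$.

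\medskip
\noindent{\bf Applications.}
The shifted Pestov inequality \cite[Theorem 1.3]{PS} was proved in negative curvature, and \cite[Remark 7.5]{PS} suggests that it might extend to simple/Anosov manifolds for $-1/2<s\le1/2$. It extends in the full range.

\begin{Theorem}\label{t:shift}
If $(M,g)$ is simple/Anosov and $s>-1/2$, there is $C$ such that
\[
\sum_{\ell\ge0}(1+\ell^2)^s\norm{\nabla_{SM}u_\ell}^2\le C\sum_{\ell\ge0}(1+\ell^2)^s\norm{\vd(Xu)_\ell}^2 .
\]
\end{Theorem}

We also extend the finite degree theorem \cite[Theorem 1.4]{PS}, without the exponential decay assumption \cite[(1.3)]{PS}.

\begin{Theorem}\label{t:degree}
Let $K_{\max}\le0$ and $a>0$, and let $u\in C^\infty(SM,\mathbb C^n)$ vanish on $\partial(SM)$.
\begin{enumerate}
\item[(a)] If $L=0$ and $\norm{(Xu)_\ell}\le a(\norm{u_{\ell-1}}+\norm{u_\ell}+\norm{u_{\ell+1}})$ for large $\ell$, then $u$ has finite degree.
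\item[(b)] If $aL<\pi$, $m\ge1$ and $\norm{(Xu)_\ell}\le a\norm{u_\ell}$ for $\ell>m$, then $u_{\ge m}=0$.
\end{enumerate}
\end{Theorem}

For closed real-analytic manifolds $L$ is $0$ or $\infty$. Hence (a) covers all analytic Anosov metrics of nonpositive curvature.

\medskip
\noindent{\bf Methods and analogies.}
The vertical frequency of a wave packet carried by the geodesic flow is the length of a Jacobi field. The Carleman estimate is therefore analogous to the Hardy inequality \eqref{e:Theta}. We make this precise with microlocal defect measures \cite{Ge,Ta}, used in a contradiction argument of the kind familiar from control theory \cite{Le}. The weight $\ell^\tau$ is not a pseudodifferential operator where the vertical frequency vanishes, so concentration there has to be excluded. For this, and for \eqref{e:sharp}, we use the localized Pestov identity and the summation scheme of \cite{PS}, with different weights. The example in Theorem \ref{t:counter} uses concentrated fractional magnetic fluxes, in the spirit of the zero modes in \cite{AC} and the counterexamples to weighted $\bar\partial$ estimates in \cite{Be}.

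\medskip
\noindent{\bf Organization of the paper.}
Section \ref{s:pre} fixes notation. Section \ref{s:neg} proves \eqref{e:sharp}. Section \ref{s:jac} proves Theorem \ref{t:jacobi} and the upper bounds. Sections \ref{s:nonpos} and \ref{s:anosov} complete Theorem \ref{t:class}. Section \ref{s:ex} contains the examples for Theorems \ref{t:sharp}(b) and \ref{t:counter}, and Section \ref{s:app} the applications.

\section{Geometric preliminaries}\label{s:pre}

\noindent{\bf Unit sphere bundle.}
The Sasaki gradient of $u$ has components $(Xu,\hd u,\vd u)$, and we put $\nabla_Hu=(Xu,\hd u)$. With $R$ the Jacobi operator, one has \cite{PSU}
\begin{equation}\label{e:comm}
[X,\vd]=-\hd,\qquad[X,\hd]=R\vd .
\end{equation}
We embed $M$ in a closed manifold $\hat M$ of the same dimension and extend functions by zero.

Let $D=(\vd)^*\vd$. On the space $\Omega_\ell$ of smooth functions of pure degree $\ell$ it acts by $\lambda_\ell=\ell(\ell+d-2)$. Put $\Lambda u=\sum\ell u_\ell$. We have $X=X_++X_-$ with $X_\pm:\Omega_\ell\to\Omega_{\ell\pm1}$.

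\medskip
\noindent{\bf Frequency localization.}
We use three facts from \cite[(4.2), Lemma 5.3, Proposition 5.1]{PS}, valid for any metric. First,
\[
\hd u=\vd\sum_{\ell\ge1}\Big(\frac{X_+u_{\ell-1}}{\ell}-\frac{X_-u_{\ell+1}}{\ell+d-2}\Big)+Z(u),
\]
where $Z(u)$ is orthogonal to vertical gradients. Second, different $\Omega_\ell$ are orthogonal for the forms $\norm{Z(u)}^2$ and $(R\vd u,\vd u)$. Third, with $Q(u)=\norm{Z(u)}^2-(R\vd u,\vd u)$,
\begin{equation}\label{e:pestov}
\alpha_{\ell-1}\norm{X_-u}^2+Q(u)=\beta_{\ell+1}\norm{X_+u}^2,\qquad u\in\Omega_\ell,\ \ell\ge1 .
\end{equation}
Here $\alpha_0=d-1$ and, for $\ell\ge1$,
\[
\alpha_\ell=(2\ell+d-2)\frac{\ell+d-1}{\ell+d-2},\qquad\beta_\ell=(2\ell+d-2)\frac{\ell-1}{\ell}.
\]
For $\ell\ge2$ one has $\beta_{\ell+1}-\alpha_{\ell-1}=\frac{(d-2)(4-d)}{(\ell+1)(\ell+d-3)}$. Checking $\ell=1$ directly, we get for all $\ell\ge1$
\begin{equation}\label{e:coef}
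\ell+d-2\le\alpha_{\ell-1}\le C_d\ell,\qquad\frac{\lambda_\ell}{\ell+1}\le\beta_{\ell+1}\le(1+\ell^{-2})\alpha_{\ell-1}.
\end{equation}

In $\norm{Xu}^2+\norm{\hd u}^2$ the terms $(X_+u_{\ell-1},X_-u_{\ell+1})$ cancel. Hence the $\Omega_\ell$ are orthogonal in $H^1$, the Sasaki Laplacian $\Delta_S$ of $S\hat M$ commutes with $D$, and
\begin{equation}\label{e:hor}
\norm{\nabla_Hu}^2\asymp_d\sum_\ell\big(\norm{X_+u_\ell}^2+\norm{X_-u_\ell}^2+\norm{Z(u_\ell)}^2\big).
\end{equation}

\medskip
\noindent{\bf Conjugation by the weight.}
Let $\mathcal F_m$ consist of the smooth functions of finite degree with $u=u_{\ge m}$ that vanish on $\partial(SM)$. Since $(Xu)_{>m}$ depends only on $u_{\ge m}$, and smooth functions have rapidly convergent expansions, it suffices to prove our estimates on $\mathcal F_m$. For $u\in\mathcal F_m$ we always write
\[
y=\Lambda^{\tau-1}u,\qquad w=\Lambda y=\Lambda^\tau u,\qquad f=\Lambda^\tau(Xu)_{>m}.
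\]
Then $\mu_m(\tau)=\inf\norm f^2/\norm w^2$, and for $\ell>m$
\begin{equation}\label{e:conj}
f_\ell=p_\ell X_+w_{\ell-1}+q_\ell X_-w_{\ell+1},\quad p_\ell=\Big(\frac{\ell}{\ell-1}\Big)^\tau,\quad q_\ell=\Big(\frac{\ell}{\ell+1}\Big)^\tau .
\end{equation}

\medskip
\noindent{\bf Covectors and Jacobi fields.}
Write covectors on $S\hat M$ as $\xi=(\xi_0,\xi_h,\xi_v)$. If $XS=0$, then \eqref{e:comm} shows that $J=\vd S$ is a normal Jacobi field along each orbit, with $\dot J=-\hd S$. Thus on $\{\xi_0=0\}$ the cotangent lift of the geodesic flow is the Jacobi equation for $(J,\dot J)=(\xi_v,-\xi_h)$. Let $\Phi_t$ be the induced flow on the unit cosphere bundle $\mathcal P$, let $H$ be its generator, and put $r=|\xi_v|$. If $B$ is a classical pseudodifferential operator of order zero with principal symbol $b$, then $[X,B]$ has principal symbol $Hb$. By \eqref{e:comm}, the second order operator $[X,D]$ has principal symbol $-2\langle\xi_h,\xi_v\rangle$.

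\section{Carleman estimates in negative curvature}\label{s:neg}

We begin with a weighted sum of the identities \eqref{e:pestov}. It holds on every compact manifold.

\begin{Lemma}\label{l:sum}
Let $\sigma=2\tau-1>0$, $0<\delta\le1$ and $u\in\mathcal F_m$. Then
\begin{multline*}
\sum_{\ell\ge m}\frac{\ell^2}{\lambda_\ell}Q(y_\ell)+\sum_{\ell=m}^{m+1}\ell\norm{X_-y_\ell}^2\\
+(1-\delta)\sigma\sum_{\ell\ge m}\Big(\frac{\ell}{\ell+1}\Big)^{2\tau+2}\norm{X_+y_\ell}^2\le\frac{\norm f^2}{\delta\sigma}.
\end{multline*}
\end{Lemma}

\begin{proof}
Put $\gamma_\ell=\ell^{2\tau}/\lambda_\ell$, $a_\ell=\gamma_{\ell-1}\beta_\ell$ and $b_\ell=\gamma_{\ell+1}\alpha_\ell$. Let $\ell\ge2$. Since $\ell(\ell+d-3)\ge(\ell-1)(\ell+d-2)$ and $t^{-2\tau}$ is convex,
\begin{align*}
\frac1{a_\ell}-\frac1{b_\ell}&=\frac1{2\ell+d-2}\Big[\frac{\ell(\ell+d-3)}{(\ell-1)^{2\tau}}-\frac{(\ell+1)(\ell+d-2)}{(\ell+1)^{2\tau}}\Big]\\
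&\ge\frac{\ell+d-2}{2\ell+d-2}\,\sigma\int_{\ell-1}^{\ell+1}t^{-2\tau}\,dt\ge\sigma\ell^{-2\tau}.
\end{align*}
Define $a_\ell'$ by $1/a'_\ell=1/a_\ell-(1-\delta)\sigma\ell^{-2\tau}$. Then $1/a_\ell'\ge1/b_\ell+\delta\sigma\ell^{-2\tau}$ and $a'_\ell\ge a_\ell+(1-\delta)\sigma a_\ell^2\ell^{-2\tau}$. The Cauchy--Schwarz inequality applied to $X_+u_{\ell-1}=(Xu)_\ell-X_-u_{\ell+1}$ gives, for $\ell>m$,
\[
a'_\ell\norm{X_+u_{\ell-1}}^2\le\frac{\norm{f_\ell}^2}{\delta\sigma}+b_\ell\norm{X_-u_{\ell+1}}^2 .
\]
By \eqref{e:pestov}, $a_\ell\norm{X_+u_{\ell-1}}^2=\gamma_{\ell-1}Q(u_{\ell-1})+b_{\ell-2}\norm{X_-u_{\ell-1}}^2$. When we sum over $\ell>m$, all $X_-$ terms cancel except the first two. The claim follows from $b_{\ell-1}\ge\ell^{2\tau-1}$ and $a_{\ell+1}\ge\ell^{2\tau}/(\ell+1)$, which hold by \eqref{e:coef}.
\end{proof}

\begin{proof}[Proof of \eqref{e:sharp}]
The curvature bound gives $Q(y_\ell)\ge\kappa\lambda_\ell\norm{y_\ell}^2$. With $\delta=1$, Lemma \ref{l:sum} yields $\kappa\norm w^2\le\norm f^2/\sigma$.
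\end{proof}

For an arbitrary metric, $Q(y_\ell)\ge\norm{Z(y_\ell)}^2-C\lambda_\ell\norm{y_\ell}^2$. Take $\delta=1/2$ in Lemma \ref{l:sum}, bound $X_-y_\ell$ by \eqref{e:pestov}, and use \eqref{e:hor} and $\norm{\vd y}\le C\norm w$. This gives
\begin{equation}\label{e:H1}
\norm y_{H^1}\le C_\tau(\norm f+\norm w),\qquad\tau>1/2 .
\end{equation}

\section{Reduction to Jacobi fields}\label{s:jac}

This section proves Theorem \ref{t:jacobi}. We first test the estimate on oscillating functions.

\begin{Proposition}\label{p:upper}
If $\tau>0$ and $\mu>\Theta(\tau)$, then \eqref{e:ess} fails for every $C$. In particular $\mu_m(\tau)\le\Theta(\tau)$.
\end{Proposition}

\begin{proof}
Let $c\in C_c^\infty(SM^{\rm int})$, and let $S$ be real and smooth near $\supp c$. For each integer $k\ge0$,
\[
N^{-2k}(D^k(e^{iNS}c),e^{iNS}c)\to\int|\vd S|^{2k}|c|^2\qquad(N\to\infty).
\]
So the moments of the spectral measure of $N^{-2}D$ at $e^{iNS}c$ converge to those of a compactly supported measure. Integrals of continuous functions of polynomial growth then converge too. As $\lambda_\ell\sim\ell^2$, for every fixed $m$ we get
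\begin{equation}\label{e:wkb}
N^{-2\tau}\norm{(e^{iNS}c)_{\ge m}}_\tau^2\to\int|\vd S|^{2\tau}|c|^2 .
\end{equation}

Choose $\gamma,J,a$ with quotient less than $\mu$ in \eqref{e:Theta}. We may assume that $\bar I$ is compact and $\gamma(\bar I)\subset M^{\rm int}$. Suppose first that $(\gamma,\dot\gamma)$ is injective on $\bar I$. It then has a flow box with coordinates $(t,z)$, in which $X=\partial_t$, the orbit is $z=0$, and the Liouville density is independent of $t$. Choose $S=S(z)$ with $\vd S=J$ on the orbit. Put $u=e^{iNS}a(t)\chi(z)$, so that $Xu=e^{iNS}\dot a\chi$. If $\chi$ is supported close to $0$, then \eqref{e:wkb} contradicts \eqref{e:ess} for large $N$.

In general we reach the injective case by perturbing the initial data of $(\gamma,J)$, unless all nearby orbits are periodic. In that event the least period is lower semicontinuous on an open set, so it has a point of continuity. Near that point the first return map to a small transversal is the identity. Then $u=e^{iNS(z)}\chi(z)$ is smooth on a tube of closed orbits and $Xu=0$. With $\vd S\ne0$ somewhere on $\{\chi\neq0\}$, \eqref{e:wkb} again contradicts \eqref{e:ess}.
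\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(a)]
There is a Jacobi field with $|J|=\cosh(\sqrt\kappa t)$ on $\mathbb R$. The function $a=|J|^{1-2\tau}$ solves $-(|J|^{2\tau}\dot a)^{\cdot}=(2\tau-1)\kappa|J|^{2\tau}a$. For $\tau>1$ both integrands in \eqref{e:Theta} decay exponentially, so cutting off gives $\Theta(\tau)\le(2\tau-1)\kappa$. For $\tau=1$, the choice $a=|J|^{-1-\eps}$ gives $\Theta(1)\le(1+\eps)^2\kappa$. Now combine Proposition \ref{p:upper} with \eqref{e:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}(b),(d)]
Take an interior plane of curvature $-k$, and let $J$ be a Jacobi field such that $\dot\gamma(0),J(0)$ is an orthonormal basis of it and $\dot J(0)=0$. Then $|J|^2=1+kt^2+O(t^3)$.

If $k<0$, take $a=1$ near $0$ with small support. Then $|J|\le1-\eps$ on $\supp\dot a$ for some $\eps>0$, while $|J|\ge1-\eps/2$ near $0$. This proves (b).

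If $k\ge0$, the substitution $t=s/\sqrt\tau$ gives
\[
\limsup_{\tau\to\infty}\frac{\Theta(\tau)}{\tau}\le\inf_{a\in C_c^\infty(\mathbb R)}\frac{\int e^{ks^2}\dot a^2\,ds}{\int e^{ks^2}a^2\,ds}\le2k,
\]
as one sees from cutoffs of $e^{-ks^2}$. Let $k\to|K_{\max}|$ and use \eqref{e:sharp} for the lower bound. This proves (d).
\end{proof}

The lower bound in Theorem \ref{t:jacobi} needs two lemmas. Recall \cite{Ge,Ta} that a sequence $z_n\rightharpoonup0$ in $L^2(S\hat M)$ has a subsequence with a \emph{defect measure} $\nu$. This is a finite positive measure on $\mathcal P$ such that $(Bz_n,z_n)\to\int b\,d\nu$ for all $B$ of order zero.

\begin{Lemma}\label{l:defect}
Let $y_n\in\mathcal F_1$ and $w_n=\Lambda y_n$. Suppose that $y_n\rightharpoonup0$ in $H^1$, $\norm{w_n}=1$, and $Xw_n$ is bounded in $L^2$. Along a subsequence, the defect measure $\nu$ of $w_n$ is a probability measure supported in $\{\xi_0=0\}$ over $SM$, and $\int r^{-2}d\nu<\infty$. For self-adjoint $B$ of order zero,
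\begin{equation}\label{e:prop}
\int Hb\,d\nu=-2\lim\operatorname{Re}(Xw_n,Bw_n).
\end{equation}
If $P$ is a first order differential operator with $Py_n\to0$ in $L^2$, then its principal symbol vanishes on $\supp\nu$.
\end{Lemma}

\begin{proof}
Let $\nu'$ be the defect measure of $z_n=(1-\Delta_S)^{1/2}y_n$. The operator $E=D(1-\Delta_S)^{-1}$ has order zero and symbol $r^2$, and $0\le E\le1$. Since $\Lambda-\sqrt D$ is bounded and $y_n\to0$ in $L^2$, we have $w_n-\sqrt Ez_n\to0$. Uniform approximation of the square root by polynomials gives $\nu=r^2\nu'$. So $\nu(\{r=0\})=0$ and $\int r^{-2}d\nu<\infty$. The last claim follows from $\norm{Py_n}^2\to\int|p|^2d\nu'$, where $p$ is the symbol of $P$. Next, $(1-\Delta_S)^{-1/2}Xw_n\to0$ in $L^2$, so $\xi_0=0$ on $\supp\nu$. Finally, \eqref{e:prop} is the limit of $([X,B]w_n,w_n)=-2\operatorname{Re}(Xw_n,Bw_n)$.
\end{proof}

The next lemma passes from such a measure to a single orbit.

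\begin{Lemma}\label{l:slice}
Let $\nu$ be a probability measure on $\mathcal P$ with $\int r^{-2}d\nu<\infty$, and let $V\in L^2(\nu)$ be a real Borel function. Suppose that
\begin{equation}\label{e:weak}
\Big|\int(Hb+2Vb)\,d\nu\Big|\le2\sqrt\mu\,\norm b_{L^2(\nu)}
\end{equation}
for all real $b\in C^\infty(\mathcal P)$. For each $\mu'>\mu$ there are a bounded open interval $I$, an orbit segment $\xi:I\to\supp\nu\cap\{r>0\}$, and $\rho\in H_0^1(I)$ with
\[
\int_I\big(\dot\rho-V(\xi(t))\rho\big)^2dt<\mu'\int_I\rho^2\,dt .
\]
\end{Lemma}

\begin{proof}
By the Riesz theorem, $\int Hb\,d\nu=-2\int(V+\eta)b\,d\nu$ with $\norm\eta_{L^2(\nu)}\le\sqrt\mu$. Take a real $\chi\in C_c^\infty(\mathbb R)$ with $\norm\chi_{L^2}=1$ and $\sqrt\mu+\norm{\dot\chi}_{L^2}<\sqrt{\mu'}$. Let $\tilde\nu$ be the image of $\nu\otimes\chi^2dt$ under $(\xi,t)\mapsto(\Phi_{-t}\xi,t)$. This map takes $H+\partial_t$ to $\partial_t$. Hence, as distributions,
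\[
\partial_t\tilde\nu=2(\tilde V+\tilde\eta)\tilde\nu,\qquad\tilde V=V(\Phi_t\xi),\quad\tilde\eta=\eta(\Phi_t\xi)+\dot\chi/\chi,
\]
and $\int\tilde\eta^2d\tilde\nu<\mu'$.

Disintegrate $\tilde\nu$ over $\xi$ into compactly supported probability measures $\nu_\xi$ on $\mathbb R$. Testing with products $b(\xi)\psi(t)$, for $\psi$ in a countable dense set, shows that almost every $\nu_\xi$ satisfies the same equation. We can thus fix such a $\xi$ for which $\int\tilde\eta^2d\nu_\xi<\mu'$, the functions $\tilde V$ and $1/r(\Phi_t\xi)$ lie in $L^2(\nu_\xi)$, and $\Phi_t\xi\in\supp\nu$ for $\nu_\xi$-almost every $t$.

Since $\partial_t\nu_\xi$ is a finite measure, $\nu_\xi$ has a density $\rho^2$, where $\rho\ge0$. The equation then shows that $\rho^2$ is absolutely continuous. Differentiating $(\rho^2+\eps)^{1/2}$ and letting $\eps\to0$ gives $\rho\in H^1$ and $\dot\rho-\tilde V\rho=\tilde\eta\rho$. The required inequality therefore holds on $\mathbb R$, and hence on some component $I$ of $\{\rho>0\}$. The function $r(\Phi_t\xi)$ is Lipschitz and $\int\rho^2r^{-2}dt<\infty$, so it has no zero in $I$.
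\end{proof}

Suppose $J$ has no zero in a bounded open interval $I$, along a geodesic in $M^{\rm int}$, and put $V=\tau\frac{d}{dt}\log|J|$. Then
\begin{equation}\label{e:1d}
\int_I(\dot\rho-V\rho)^2\,dt\ge\Theta(\tau)\int_I\rho^2\,dt,\qquad\rho\in H_0^1(I).
\end{equation}
For $\rho\in C_c^\infty(I)$ this is \eqref{e:Theta} with $\rho=|J|^\tau a$. Zeros of $J$ are simple, so $|V|\le C/\operatorname{dist}(t,\partial I)$. The general case follows by density and Hardy's inequality.

\begin{proof}[Proof of Theorem \ref{t:jacobi}]
By Proposition \ref{p:upper}, it remains to show that $\mu\ge\Theta(\tau)$ whenever \eqref{e:ess} fails for every $C$. In that case there is a sequence $u_n\in\mathcal F_m$ whose associated functions $y_n,w_n,f_n$ satisfy
\[
\norm{w_n}=1,\qquad\norm{f_n}^2\le\mu,\qquad\norm{u_n}\to0 .
\]
By \eqref{e:H1}, $y_n$ is bounded in $H^1$. Each of its harmonics tends to zero, so $y_n\rightharpoonup0$.

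Put $h=Xw-f$, omitting $n$ for the moment. By \eqref{e:conj},
\begin{align*}
h_\ell&=(-\tau+O(\ell^{-1}))X_+y_{\ell-1}+(\tau+O(\ell^{-1}))X_-y_{\ell+1},\\
([X,D]w)_\ell&=(-2\ell^2+O(\ell))X_+y_{\ell-1}+(2\ell^2+O(\ell))X_-y_{\ell+1}.
\end{align*}
For the finitely many $\ell\le m$ the coefficients are bounded. Thus $h_n$ and $Xw_n$ are bounded in $L^2$, and
\[
Dh_n=\tfrac\tau2[X,D]w_n+(1+\Lambda)e_n
\]
with $e_n$ bounded in $L^2$. Take $\nu$ from Lemma \ref{l:defect} and set $V=-\tau\langle\xi_h,\xi_v\rangle/r^2$. Since $|V|\le\tau/r$, we have $V\in L^2(\nu)$.

Let $b$ be real and supported in $\{r>0\}$, and let $A$ have order $-2$ and symbol $b/r^2$ on $\mathcal P$. Then $B-DA$ is compact and $Aw_n\to0$ in $H^1$. Therefore
\[
(h_n,Bw_n)=\tfrac\tau2([X,D]w_n,Aw_n)+o(1)\to\int Vb\,d\nu .
\]
Such $b$ are dense in $L^2(\nu)$, and $\limsup|(h_n,Bw_n)|\le C\norm b_{L^2(\nu)}$ for every $B$. So the limit holds for all real smooth $b$. Inserting $Xw_n=f_n+h_n$ in \eqref{e:prop} now gives \eqref{e:weak}.

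For $\mu'>\mu$, Lemma \ref{l:slice} produces a Jacobi field without zeros along an open geodesic segment in $M$. The segment is interior by strict convexity, and $V=\tau\frac d{dt}\log|J|$ along it. By \eqref{e:1d}, $\Theta(\tau)<\mu'$.
\end{proof}

\section{Carleman estimates in nonpositive curvature}\label{s:nonpos}

In this section $K_{\max}\le0$, and we prove Theorem \ref{t:class}(c). Now $Q\ge0$, so $\norm{X_-y_\ell}^2\le2\norm{X_+y_\ell}^2$. Together with \eqref{e:hor} this gives
\begin{equation}\label{e:energy}
\norm{\nabla_Hy}^2+\norm{R\vd y}^2\le C\mathcal E(y),\quad\mathcal E(y):=\sum_{\ell\ge1}\big(\norm{X_+y_\ell}^2+Q(y_\ell)\big)
\end{equation}
for $y\in\mathcal F_1$. The first step is to bound $\norm{Xw}$ with constant one.

\begin{Lemma}\label{l:conj}
If $\tau\ge\max(100,m)$ and $u\in\mathcal F_m$, then
\[
\norm{Xw}^2+c_d\,\tau\,\mathcal E(y)\le\norm f^2 .
\]
\end{Lemma}

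\begin{proof}
Apply to \eqref{e:conj} the identity
\[
\norm{pA+qB}^2=pq\norm{A+B}^2+(p^2-pq)\norm A^2-(pq-q^2)\norm B^2 .
\]
The numbers $\pi_\ell=p_\ell q_\ell=(1-\ell^{-2})^{-\tau}$ are decreasing and at least $1$. Hence
\[
\norm f^2\ge\norm{Xw}^2+\sum_{\ell\ge m}\big(A_\ell\norm{X_+w_\ell}^2-B_\ell\norm{X_-w_\ell}^2\big).
\]
Here, with $x=1/\ell$ and $P=(1+x)^\tau$,
\[
A_\ell=P^2-\pi_{\ell+1},\quad B_m=B_{m+1}=1,\quad B_\ell=\pi_{\ell-1}-(1-x)^{2\tau}\ \ (\ell\ge m+2).
\]
By \eqref{e:pestov} and \eqref{e:coef}, the $\ell$th summand is at least
\[
G_\ell\norm{X_+w_\ell}^2+B_\ell Q(w_\ell)/\alpha_{\ell-1},\qquad G_\ell=A_\ell-(1+x^2)B_\ell .
\]
We claim that $G_\ell\ge\tau^2x^2/4$. Note that $P\ge\tau x$.

If $\ell\le m+1$, then $P\ge e^{\tau/(\tau+2)}\ge5/2$ and $\pi_{\ell+1}\le(1+x/3)^\tau\le\sqrt P$. So $G_\ell\ge P^2-\sqrt P-2\ge P^2/4$.

If $\ell\ge m+2$, then $x\le1/3$ and $\pi_{\ell-1}\le(1+3x^2)^\tau$. Put $2T=(1+x)^{2\tau}+(1-x)^{2\tau}$. Then
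\[
G_\ell\ge2T-(2+x^2)\pi_{\ell-1}\ge2\big(T-(1+4x^2)^\tau\big).
\]
When $\tau x^2\le1$, Taylor's formula gives $T\ge1+\tau^2x^2$, while $(1+4x^2)^\tau\le e^{4\tau x^2}\le1+54\tau x^2$. When $\tau x^2>1$, we have $P\ge10$ and $T\ge P^2/2$, while $(1+4x^2)^\tau\le P^{4/3}\le P^2/4$. The claim follows in both cases.

We have thus gained $\frac14\tau^2\norm{X_+y_\ell}^2$. For $\ell<\tau$ this also controls $\tau Q(y_\ell)$, since $Q(y_\ell)\le C_d\ell\norm{X_+y_\ell}^2$. For $\ell\ge\tau$ we have $B_\ell\ge1-e^{-2\tau x}\ge\tau x/2$, so $B_\ell Q(w_\ell)/\alpha_{\ell-1}\ge c_d\tau Q(y_\ell)$.
\end{proof}

The second step is a Poincar\'e inequality with a sharp leading constant.

\begin{Proposition}\label{p:poincare}
If $0<\mu<\pi^2/L^2$, there is $C$ such that
\[
\mu\norm w^2\le\norm{Xw}^2+C\mathcal E(y),\qquad y\in\mathcal F_1,\ w=\Lambda y .
\]
\end{Proposition}

\begin{proof}
Otherwise there is a sequence with $\norm{w_n}=1$, $\norm{Xw_n}^2\le\mu$ and $\mathcal E(y_n)\to0$. By \eqref{e:energy}, a subsequence of $y_n$ converges weakly in $H^1$ to some $y$ with $\nabla_Hy=0$ and $R\vd y=0$. By \eqref{e:comm}, $X\vd y=0$. So along almost every geodesic of $\hat M$, $\vd y$ is a parallel Jacobi field that vanishes outside $M$. As $L<\infty$, it is zero. Since $y=y_{\ge1}$, we get $y=0$.

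Lemma \ref{l:defect} now gives a measure $\nu$ supported in $\{\xi_h=0,\ R\xi_v=0\}$ that satisfies \eqref{e:weak} with $V=0$. Apply Lemma \ref{l:slice} with $\mu<\mu'<\pi^2/L^2$. We obtain a nonzero parallel Jacobi field on an interval $I$ with $\pi^2/|I|^2<\mu'$. Then $|I|>L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}(c)]
Parallel Jacobi fields give $\mu_m(\tau)\le\Theta(\tau)\le\pi^2/L^2$. Given $0<\mu<\pi^2/L^2$, Lemma \ref{l:conj} and Proposition \ref{p:poincare} give $\mu_m(\tau)\ge\mu$ once $\tau\ge\max(100,m,C/c_d)$. This proves the limit.

Let $M$ be simple/Anosov. Then $L<\infty$: geodesics in a simple manifold have bounded length, and on a closed manifold $L=\infty$ would give a parallel Jacobi field on a complete geodesic. If $\tau\ge100m$, the same two results give $\mu_m(\tau)\ge c$. If $1\le\tau\le100m$, then $(\ell/(\ell+1))^{2\tau+2}\ge e^{-202}$ for $\ell\ge m$. Lemma \ref{l:sum} with $\delta=1/2$ gives
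\[
\sum_\ell Q(y_\ell)+m\sum_{\ell=m}^{m+1}\norm{X_-y_\ell}^2+\tau\norm{X_+y}^2\le\frac C\tau\norm f^2 .
\]
In this range $(\ell-1)(p_\ell-1)$ and $(\ell+1)(1-q_\ell)$ are at most $C\tau$ for $\ell>m$. By \eqref{e:conj},
\[
\norm{Xw-f}^2\le C\tau^2\norm{X_+y}^2+\sum_{\ell=m}^{m+1}\ell^2\norm{X_-y_\ell}^2\le C\Big(1+\frac m\tau\Big)\norm f^2 .
\]
Proposition \ref{p:poincare} now yields $\norm w^2\le C(1+m/\tau)\norm f^2$.
\end{proof}

\section{Carleman estimates on simple and Anosov manifolds}\label{s:anosov}

We now allow curvature of either sign and prove Theorem \ref{t:class}(a).

\begin{Lemma}\label{l:positive}
For $\tau>1/2$, one has $\Theta(\tau)>0$ if and only if $(M,g)$ is simple/Anosov.
\end{Lemma}

\begin{proof}
If $J$ has consecutive zeros at the ends of $I$, then $\rho=|J|^\tau\in H_0^1(I)$, and \eqref{e:1d} gives $\Theta(\tau)=0$. A closed manifold without conjugate points is Anosov exactly when no nonzero normal Jacobi field is bounded on $\mathbb R$ \cite{Eb}. For a bounded field, cutoffs of $a=e^{-\eps|t|}$ give $\Theta(\tau)\le\eps^2$. This proves necessity.

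Let $M$ be simple/Anosov. Along each geodesic there are symmetric solutions $U_\pm$ of $\dot U+U^2+R=0$ such that $U_\pm$ and $(U_+-U_-)^{-1}$ are bounded, uniformly over all geodesics. In the Anosov case these are the stable and unstable solutions \cite{Eb}. In the simple case, prolong each maximal geodesic by a small fixed length at both ends, and use the Jacobi tensors vanishing at the new endpoints. The use of such a pair follows \cite{PSU}. The mean $U=(U_++U_-)/2$ satisfies
\[
|U|\le C_0,\qquad\dot U+U^2+R=-\tfrac14(U_+-U_-)^2\le-c_0<0 .
\]

Where $J\ne0$, put $s=\langle\dot J-UJ,J\rangle/|J|^2$ and $\eta=\langle UJ,J\rangle/|J|^2$. Then $V=\tau\frac d{dt}\log|J|=\tau(s+\eta)$. Since $\frac d{dt}\langle\dot J-UJ,J\rangle\ge c_0|J|^2$, we have $\dot s\ge c_0-2s(s+\eta)$. Let
\[
\phi(s)=s(s^2+\delta^2)^{(\tau-1)/2}\quad\text{for }|s|\le C_0+1,
\]
and extend $\phi$ continuously by constants. Where $|s|<C_0+1$,
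\[
\tfrac d{dt}\phi(s)+2V\phi(s)\ge c_0\phi'+2(s+\eta)(\tau\phi-s\phi'),
\]
and
\[
\frac{|\tau\phi-s\phi'|}{\phi'}=\frac{|\tau-1|\delta^2|s|}{\tau s^2+\delta^2}\le\frac{|\tau-1|\delta}{2\sqrt\tau}.
\]
Elsewhere $2V\phi(s)\ge2\tau\phi(C_0+1)$. So for small $\delta$ there is $c_1>0$, independent of $J$, with $\frac d{dt}\phi(s)+2V\phi(s)\ge c_1$ almost everywhere.

Put $b=\eps\phi(s)$. Expand $\int|J|^{2\tau}(\dot a+ba)^2\ge0$ and integrate by parts. Zeros of $J$ contribute nothing because $b$ is bounded. We obtain
\[
\int|J|^{2\tau}\dot a^2\ge\int|J|^{2\tau}(\dot b+2Vb-b^2)a^2\ge(\eps c_1-\eps^2\sup\phi^2)\int|J|^{2\tau}a^2 .
\]
The constant is positive for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}(a)]
Necessity follows from Proposition \ref{p:upper} and Lemma \ref{l:positive}. Let $M$ be simple/Anosov, and put $N_s(u)=\norm{\Lambda^{s-1}u}_{H^1}$. Theorem \ref{t:jacobi}, Lemma \ref{l:positive} and \eqref{e:H1} give, for $s>1/2$ and $u\in\mathcal F_1$,
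\begin{equation}\label{e:fred}
N_s(u)\le C_s\big(\norm{(Xu)_{>1}}_s+\norm u\big).
\end{equation}
For $s=1$ the last term can be omitted. Indeed, the positivity of the index form and the usual Pestov identity \cite[Lemmas 7.2 and 4.2]{PS} give
\begin{align*}
c\norm{\vd u}^2&\le\norm{X\vd u}^2-(R\vd u,\vd u)\\
&=\norm{\vd Xu}^2-(d-1)\norm{Xu}^2\le C\norm{(Xu)_{>1}}_1^2 .
\end{align*}
This also proves the theorem for $\tau\ge1$.

For $1/2<s\le1$, let $\mathcal H_s$ consist of all $u=u_{\ge1}$ with $u_\ell\in H_0^1(SM)$ and $N_s(u)<\infty$. It embeds compactly in $L^2$. For a multiplier $k:u\mapsto\sum k_\ell u_\ell$, with $k_0=k_1$, put $k'_\ell=\ell\max_\pm|k_{\ell\pm1}-k_\ell|$. By \eqref{e:hor},
\begin{equation}\label{e:mult}
\norm{([X,k]u)_{>1}}_s\le CN_s(k'u).
\end{equation}
Using cutoffs $k_\ell=\chi(\ell/n)$ and then density in $H_0^1$, we see that \eqref{e:fred}, and its improvement at $s=1$, extend to $\mathcal H_s$.

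Suppose that $\mu_1(\tau)=0$ for some $1/2<\tau<1$. By \eqref{e:fred} and compactness, there is $0\ne u\in\mathcal H_\tau$ with $(Xu)_{>1}=0$. Let $s=\sup\{t\le1:N_t(u)<\infty\}$ and $k_\ell=\ell^{-\eps}\min(\ell,n)^{2\eps}$. Then $ku\in\mathcal H_s$ and $k'\le C\eps k$. For small $\eps$, \eqref{e:fred} and \eqref{e:mult} give $N_s(ku)\le2C_s\norm u_\eps$ uniformly in $n$. Thus $N_{s+\eps}(u)<\infty$. It follows that $s=1$ and $u\in\mathcal H_1$. The estimate at $s=1$ then forces $u=0$, a contradiction.
\end{proof}

\section{Counterexamples on surfaces}\label{s:ex}

We prove Theorems \ref{t:sharp}(b) and \ref{t:counter}. Let $\Delta_0$ be the Euclidean Laplacian. The metric $e^{2\omega}|dz|^2$ has curvature $-e^{-2\omega}\Delta_0\omega$. If $\theta$ is the fibre angle, then
\begin{equation}\label{e:iso}
e^\omega X(he^{ik\theta})=e^{i(k+1)\theta}(\partial-k\partial\omega)h+e^{i(k-1)\theta}(\bar\partial+k\bar\partial\omega)h .
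\end{equation}
We normalize the fibre measure to have mass one.

\begin{proof}[Proof of Theorem \ref{t:sharp}(b)]
The lower bound is \eqref{e:sharp}. The ratio $\mu_m(\tau)/\kappa$ is scale invariant, so $\kappa$ may vary in the construction.

On the punctured torus $(\mathbb C/\mathbb Z^2)\setminus\{0\}$, let $G$ satisfy $\Delta_0G=-2\pi$, with $G-\log|z|$ smooth near $0$. Fix an integer $n\ge m+2$ and put $S=\sqrt n$. For small $\eps>0$, let $M=\{\eps G\ge-S\}$ and $\omega=-\eps G/n$. The curvature is at most $-\kappa$, where
\[
\kappa=2\pi\eps n^{-1}e^{-2S/n}.
\]

Fix a smooth $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Put $F(s)=e^s\eta(s+S)$, $F_\pm=F'\pm F$ and $I_\pm=\int_{-\infty}^0F_\pm^2\,ds$. Then $I_+\to2$ and $nI_-\to0$ as $n\to\infty$. Let $\chi$ be a cutoff supported in a coordinate disc and equal to $1$ near $0$. For real numbers $c_0=1,c_1,\dots,c_k,c_{k+1}=0$, define
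\[
u=F(\eps G)e^{in\theta}-\eps\chi F_+(\eps G)\sum_{j=1}^k\frac{c_j}{2j}\Big(\frac{\bar z}z\Big)^je^{i(n+2j)\theta}.
\]
This function lies in $\mathcal F_m$. By \eqref{e:iso}, $e^\omega Xu$ equals
\[
\frac{\eps\chi}2\Big[\frac{F_-(\eps G)}{\bar z}e^{i(n-1)\theta}+F_+(\eps G)\sum_{j=0}^k(c_j-c_{j+1})\frac{\bar z^j}{z^{j+1}}e^{i(n+2j+1)\theta}\Big],
\]
up to errors $O(\eps+\eps^2/|z|)$ in the same modes. The errors have $L^2$ norm $O(\eps)$, since $\int_M|z|^{-2}=O(1/\eps)$. In polar coordinates,
\[
\eps\int\chi^2F_\pm(\eps G)^2|z|^{-2}\to2\pi I_\pm\qquad(\eps\to0).
\]
Also $\norm u_\tau^2\ge n^{2\tau}(1+o(1))$. Therefore
\[
\limsup_{\eps\to0}\frac{\mu_m(\tau)}\kappa\le\frac{e^{2S/n}}4\Big[nI_-+I_+n^{1-2\tau}\sum_{j=0}^k(n+2j+1)^{2\tau}(c_j-c_{j+1})^2\Big].
\]
Choose $c_j-c_{j+1}$ proportional to $(n+2j+1)^{-2\tau}$ and let $k\to\infty$. The sum tends to $1/\Sigma_n$, where $\Sigma_n=\sum_{j\ge0}(n+2j+1)^{-2\tau}$. If $\tau\le1/2$, then $\Sigma_n=\infty$. Otherwise $n^{1-2\tau}/\Sigma_n\to2(2\tau-1)$. Letting $n\to\infty$ finishes the proof.
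\end{proof}

For Theorem \ref{t:counter}, note that if $\omega=\phi/m$ and $U(z,\theta)$ is fixed, then by \eqref{e:iso}
\begin{equation}\label{e:mag}
e^{-im\theta}X(e^{im\theta}U)\to X_\phi U:=\big[e^{i\theta}(\partial-\partial\phi)+e^{-i\theta}(\bar\partial+\bar\partial\phi)\big]U
\end{equation}
as $m\to\infty$. For real $\phi$, the operator $X_\phi$ is the Euclidean geodesic vector field $X_0$ plus an imaginary function. Let $\Pi_k$ be the projection onto the modes $e^{ij\theta}$ with $j\ge k$.

\begin{Lemma}\label{l:flux}
Let $\mathbb D$ be a Euclidean disc and $\delta>0$. There is $0\le b\in C_c^\infty(\mathbb D)$ with the following property. For every real $\phi$ with $\Delta_0\phi=b$ in $\mathbb D$, there is $U=\Pi_0U\in C_c^\infty(\mathbb D\times S^1)$ of finite degree with $\norm{\Pi_1X_\phi U}<\delta\norm U$.
\end{Lemma}

\begin{proof}
By scaling we take the unit disc. Adding $\operatorname{Re}F$ to $\phi$, with $F$ holomorphic, conjugates $X_\phi$ by $e^{i\operatorname{Im}F}$. So one choice of $\phi$ suffices.

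Let $p(z)=\prod_{j=1}^n(z-z_j)$ have distinct zeros in $|z|<1/8$. Let $\phi$ be a radial mollification of $\frac34\log|p|$ at a small scale $\eps$, and put $b=\Delta_0\phi\ge0$. Outside the $\eps$-discs about the $z_j$ we have $\phi=\frac34\log|p|$. There the function $h=|p|^{3/4}/\bar p$ solves $(\partial-\partial\phi)h=0$. Note that $|h|=|p|^{-1/4}$.

Let $\chi_\eps$ vanish on the $\eps$-discs and equal $1$ outside the $2\eps$-discs, with $|\nabla\chi_\eps|\le C/\eps$. Let $v$ be the smooth solution of $X_\phi v=e^{i\theta}h\,\partial\chi_\eps$ that vanishes far in the past on each line. Integration along lines gives $|v|\le C_n\eps^{-1/4}$. Moreover $v$ is supported on lines meeting the $2\eps$-discs, which fill a set of measure $O(n\eps)$ in $\mathbb D\times S^1$. Hence $\norm v\le C_n\eps^{1/4}$.

Fix $\chi\in C_c^\infty(\mathbb D)$ equal to $1$ on $|z|\le1/2$, and put $W=\chi(\chi_\eps h-v)$. Then
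\[
\Pi_1X_\phi\Pi_0W=\Pi_1X_\phi W=\Pi_1\big[(X_0\chi)(\chi_\eps h-v)\big].
\]
As $\eps\to0$, this tends to $e^{i\theta}h\,\partial\chi$ in $L^2$, while $\Pi_0W\to\chi h$. We have $|h|\ge4^{n/4}$ on $|z|<1/8$ and $|h|\le(8/3)^{n/4}$ on $|z|\ge1/2$. Thus $\norm{h\,\partial\chi}\le C(2/3)^{n/4}\norm{\chi h}$. Take $n$ large, then $\eps$ small, and let $U$ be a long Fourier partial sum of $\Pi_0W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $M$ be the closed unit disc. We construct smooth subharmonic functions $\omega_j$, each harmonic near $0$, and numbers $\eta_j>0$. Start with $\omega_0=0$ and $\eta_0=1/4$.

The metric $e^{2\omega_{j-1}}|dz|^2$ is flat near $0$. So $M^{\rm int}$ contains a Euclidean disc whose closure avoids $0$, with a holomorphic isometric coordinate $\zeta$. Apply Lemma \ref{l:flux} there with $\delta=1/j$. Let $\phi\in C^\infty(\mathbb C)$ be the logarithmic potential of $|\zeta'|^2\,b\circ\zeta$, and let $U$ be the corresponding function. Put $u=e^{im\theta}U$, with $\theta$ the angle in the coordinate $\zeta$. By \eqref{e:mag}, for all large $m$ the conformal factor $\omega_{j-1}+\phi/m$ satisfies
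\begin{equation}\label{e:bad}
\norm{(Xu)_{>m}}_\tau<j^{-1}\norm u_\tau,\qquad0\le\tau\le j .
\end{equation}
For fixed $m$ and $u$, this condition is open in the $C^1$ norm of the conformal factor.

Let $\psi_j$ be a smooth radial function that vanishes for $|z|\le1/(j+1)$ and is strictly subharmonic elsewhere. Put $\omega_j=\omega_{j-1}+\phi/m_j+t_j\psi_j$. Choose $m=m_j$ so large, and then $t_j>0$ so small, that \eqref{e:bad} holds for $\omega_j$ and
\[
\norm{\omega_j-\omega_{j-1}}_{C^j(M)}\le2^{-j}\min(\eta_0,\dots,\eta_{j-1}).
\]
Then choose $\eta_j$ so that \eqref{e:bad} persists within $C^1$ distance $\eta_j$ of $\omega_j$.

The limit $\omega$ is smooth, and $\Delta_0\omega>0$ away from $0$. The boundary is strictly convex since $1+\partial_{|z|}\omega>0$ there. Thus the disc is simple. By \eqref{e:bad}, $\mu_{m_j}(\tau)<j^{-2}$ for $\tau\le j$.
\end{proof}

\section{Applications}\label{s:app}

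\noindent{\bf The shifted Pestov inequality.}

\begin{proof}[Proof of Theorem \ref{t:shift}]
Apply Theorem \ref{t:class}(a) and \eqref{e:H1} to $u_{\ge1}$ with $\tau=s+1$. This bounds the terms with $\ell\ge1$. For the remaining term, use $\norm{\nabla_{SM}u_0}^2=d\norm{X_+u_0}^2$ and $X_+u_0=(Xu)_1-X_-u_2$.
\end{proof}

\noindent{\bf Finite degree for the transport equation.}

\begin{proof}[Proof of Theorem \ref{t:degree}]
The scalar estimates apply to each component of $u$. In (a), take $\tau=m$ large. Since $(1+1/\ell)^{2m}\le e^2$ for $\ell\ge m$,
\[
\mu_m(m)\norm{u_{\ge m}}_m^2\le3a^2(e^2+2)\norm{u_{\ge m}}_m^2 .
\]
By Theorem \ref{t:class}(c), $\mu_m(m)\to\infty$. Hence $u_{\ge m}=0$ for large $m$. In (b), keep $m$ fixed and choose $\tau$ with $\mu_m(\tau)>a^2$.
\end{proof}

\begin{Remark}
Part (a) fails without the condition $L=0$. On the Euclidean disc, take $0\neq\chi\in C_c^\infty(M^{\rm int})$. The function $u=\chi(x)\sum_{\ell\ge0}e^{-\ell}e^{i\ell\theta}$ has infinite degree and satisfies $\norm{(Xu)_\ell}\le C\norm{u_\ell}$.
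\end{Remark}

\end{document}
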